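\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{definition}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Co}{Corollary}
\newtheorem{Ex}{Example}

\title[Degenerate Lyapunov functions and Weinstein structures]{Deforming Liouville domains with degenerate Lyapunov functions to Weinstein domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Liouville domains whose Liouville field $Z$ has a Lyapunov function $\phi$ with arbitrarily degenerate critical points. We prove that the inequality $d\phi(Z)\geq c|Z|^2$ alone suffices to deform such a domain, through pairs satisfying the inequality, to a Weinstein domain with a Morse function. This answers a deformation question raised by Eliashberg and by Cieliebak. The deformation is $C^1$-small, and its parametric version shows that three definitions of Lyapunov function in use give weakly equivalent spaces. We also prove that no inequality is needed if the chain recurrent set of $Z$ is totally disconnected.

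The proofs rely on straight-line homotopies toward gradients, sublevel sets of Lyapunov functions, and isotropic center-stable manifolds. Applications concern Weinstein homotopies and Liouville domains whose core is a point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Weinstein \cite{Wei} and Eliashberg and Gromov \cite{EG} brought handlebody theory into symplectic geometry by requiring a Liouville field to have a Morse Lyapunov function. McDuff showed that not every Liouville domain has such a structure \cite{McD}, and Cieliebak and Eliashberg showed that those which do can be deformed to Stein domains \cite{CE}. In this paper we ask whether the word ``Morse'' is needed, or whether the Lyapunov function does all the work.

To state the question precisely, let $\lambda$ be a Liouville form on a compact manifold $W$ of dimension $2n$, with Liouville field $Z$. Let $\phi\colon W\to\R$ be \textbf{admissible}, meaning that $\phi$ is smooth, attains its maximum exactly on $\partial W$, and has no critical points there. Four Lyapunov conditions on $(\lambda,\phi)$ are in use. Below, $c$ is a positive constant.
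\begin{itemize}
\item[(L0)] The zeros of $Z$ are the critical points of $\phi$, and $d\phi(Z)>0$ elsewhere.
\item[(L1)] $d\phi(Z)\geq c|Z|^2$.
\item[(L2)] $d\phi(Z)\geq c(|Z|^2+|d\phi|^2)$.
\item[(L3)] $Z=A\nabla\phi$ for a smooth field $A$ of endomorphisms that is \textbf{positive}, in the sense that $\ip{Av}{v}>0$ for $v\neq0$.
\end{itemize}
Condition (L3) implies (L2), which implies (L1) and (L0). A \textbf{Weinstein structure} is a pair satisfying (L2) in which $\phi$ is Morse. In a \textbf{Weinstein homotopy}, birth-death critical points are also allowed.

Eliashberg takes (L1) as the Lyapunov condition. He adds two axioms, that the core be Whitney stratified by isotropic submanifolds and that the pair be deformable to Morse ones, and he asks which hypotheses, if any, are needed to derive them \cite[Problem~1.1]{Eli}. Cieliebak records the deformation question as unknown even under (L2) \cite{Cie}. To get around it he introduced (L3), proved that pairs satisfying (L3) can be made Morse, and proved that (L2) implies (L3) for generalized Morse functions. In general (L2) does not imply (L3), even for polynomial vector fields \cite[Ex.~4]{Cie}.

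Our first result says that no further hypothesis is needed.

\begin{Th}\label{th:main}
If $(\lambda,\phi)$ satisfies (L1), then a smooth path of pairs satisfying (L1) with a common constant joins it to a Weinstein structure. If $(\lambda,\phi)$ satisfies (L2), then the same holds with (L2) in place of (L1). Along the path, the form can be kept arbitrarily $C^1$-close to $\lambda$ and the function arbitrarily $C^\infty$-close to $\phi$.
\end{Th}

The zero set of $Z$ is unrestricted here. Under (L1), the function need not even be constant on its components.

Theorem~\ref{th:main} has a version for families. Let $\Lp_i(W)$ be the space of pairs satisfying (L$i$), as defined in section~\ref{subsec:spaces}.

\begin{Th}\label{th:whe}
The forgetful maps $\Lp_3(W)\to\Lp_2(W)\to\Lp_1(W)$ are weak homotopy equivalences.
\end{Th}

Condition (L1) still constrains the dynamics. For example, it rules out a zero with nonzero imaginary eigenvalues. Our third result uses no inequality at all.

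\begin{Th}\label{th:chain}
Suppose that the chain recurrent set of $Z$ is totally disconnected, and let $U\subset\operatorname{int}W$ be a neighborhood of it. Then there are a smooth function $H$ with compact support in $U$ and an admissible Morse function $\psi$ such that $(\lambda+dH,\psi)$ is a Weinstein structure.
\end{Th}

This applies whenever (L0) holds and the critical points are isolated, however degenerate they are. A Weinstein structure has a finite chain recurrent set, so we obtain a purely dynamical characterization: \emph{a Liouville form is homotopic to a Weinstein one if and only if it is homotopic to one with totally disconnected chain recurrent set.}

Some limitations are necessary. The stratification in Eliashberg's problem can fail even under (L3), and the path in Theorem~\ref{th:main} cannot always be Morse at all positive times (section~\ref{subsec:examples}). We do not decide whether $\lambda$ can be approximated in $C^\infty$ rather than $C^1$. Nor do we treat pairs that satisfy only (L0) and have a zero set of positive dimension.

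\subsection{Outline of the proofs}

We borrow a straight-line homotopy from Kvalheim's study of asymptotically stable vector fields \cite{Kva}. He handles nonhyperbolic equilibria without classifying them, in two ways. He moves a field to a gradient along a straight line, which preserves a Lyapunov function. He also works with the sublevel sets of that function instead of its germ at the equilibrium.

The straight line from $Z$ to $\nabla\phi$ does not consist of Liouville fields for $\omega=d\lambda$, so we let $\omega$ vary. If $V$ is $C^1$-close to $Z$, then $\iota_V\omega$ is a Liouville form whose Liouville field is $(1+E)V$ with $E$ small. This error is multiplicative, and the square in (L1) is exactly what is needed to absorb it. A short step in the direction $\nabla\phi$ then upgrades (L1) to (L2). A second straight-line homotopy, supported near the zeros, upgrades (L2) to (L3). This gives Theorem~\ref{th:whe}, and Cieliebak's perturbation of (L3) pairs then gives Theorem~\ref{th:main}.

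For Theorem~\ref{th:chain} we use sublevel sets. They remain trapping regions under $C^0$-small perturbations, however large these are in $C^1$. We may therefore discard the dynamics near a degenerate zero. On an isotropic center-stable manifold we replace $Z$ by a slow gradient, in the spirit of Reineck's continuation of isolated invariant sets to gradient flows \cite{Rei}. We realize this change by a Hamiltonian that keeps the manifold repelling.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and recalls facts about chain recurrence. Section~\ref{sec:spaces} proves Theorems~\ref{th:main} and \ref{th:whe}, and section~\ref{sec:degenerate} proves Theorem~\ref{th:chain}. Section~\ref{sec:applications} contains applications and examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Liouville forms}

The manifold $W$ is compact and connected, has nonempty boundary, and carries a fixed Riemannian metric. We write $\nabla$ for the gradient and $D$ for the covariant derivative. In a chart, both are Euclidean.

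A \textbf{Liouville form} is a $1$-form $\lambda$ such that $\omega=d\lambda$ is symplectic and the field $Z$ defined by $\iota_Z\omega=\lambda$ points transversely outward along $\partial W$. A \textbf{Liouville homotopy} is a smooth path of such forms. We define Hamiltonian fields by $\iota_{X_H}\omega=dH$. If $H$ has compact support in $\operatorname{int}W$, then $\lambda+t\,dH$ is a Liouville homotopy with Liouville fields $Z+tX_H$.

\subsection{Spaces of Lyapunov pairs}\label{subsec:spaces}

For $i=1,2$, the pairs satisfying (L$i$) with constant $1/j$ form a space with the $C^\infty$ topology. We let $\Lp_i(W)$ be the direct limit of these spaces as $j\to\infty$. A map from a compact Hausdorff space $P$ to $\Lp_i(W)$ is thus a $C^\infty$-continuous family of pairs satisfying (L$i$) with a common constant. We let $\Lp_3(W)$ be the space of triples $(\lambda,\phi,A)$ as in (L3), with the $C^\infty$ topology.

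We usually suppress the parameter $p\in P$. Derivatives are taken along $W$ only. Cutoff functions and partitions of unity on $P\times W$ are chosen to be continuous families of smooth functions on $W$.

\subsection{Chain recurrence}

Let $Z$ be a $C^1$ vector field on $W$ that is smooth near $\partial W$ and points transversely outward there. Its \textbf{core} is the compact invariant set of points whose forward orbits never leave $W$. We write $\CR(Z)$ for the chain recurrent set of the flow on the core. Its chain components are compact, connected, invariant, and internally chain transitive \cite{Con,Ben}. We use two standard facts.

\begin{itemize}
\item[(C1)] There is an admissible $\phi$ such that $d\phi(Z)>0$ off $\CR(Z)$ and $\phi(\CR(Z))$ is nowhere dense.
\item[(C2)] Let $C$ be a compact internally chain transitive set. Suppose that a continuous function on $C$ increases strictly along nonconstant orbits, and that its values at equilibria form a set with empty interior. Then $C$ consists of equilibria \cite[Prop.~6.4]{Ben}.
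\end{itemize}

Fact (C1) is the smooth form \cite{BS,FP} of Conley's theorem \cite{Con}, applied to the double of $W$ with $-Z$ on the second copy. To make the resulting function $\phi_0$ admissible, take a collar coordinate $t\in[-a,0]$ with $Z=\partial_t$. Replace $\phi_0$ there by $\kappa\phi_0+(1-\kappa)(b+t)$, where $b$ is a large constant and $\kappa(t)$ decreases from $1$ near $-a$ to $0$ near $0$.

By (C2) and Sard's theorem, (L0) implies that $\CR(Z)$ is the zero set of $Z$.

\section{Topology of spaces of Lyapunov pairs}\label{sec:spaces}

Throughout this section, $P$ is a compact Hausdorff space and $Q\subset P$ is a closed subset, possibly empty.

\subsection{Correction lemma}

\begin{Lem}\label{lem:correction}
Given a family of Liouville forms over $P$, there are $C,\varepsilon_0>0$ with the following property. If $V$ is a vector field with $\|V-Z\|_{C^1}\leq\varepsilon\leq\varepsilon_0$, then $\lambda_V=\iota_V\omega$ is a Liouville form, $\|\lambda_V-\lambda\|_{C^1}\leq C\varepsilon$, and the Liouville field of $\lambda_V$ is
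\[
(1+E_V)V,\qquad \|E_V\|_{C^0}\leq C\varepsilon\leq1.
\]
The smooth endomorphism field $E_V$ depends continuously on $(p,V)$, and $E_Z=0$.
\end{Lem}

\begin{proof}
Regard $2$-forms as maps $TW\to T^*W$. The form $\Delta=d\lambda_V-\omega=d(\iota_{V-Z}\omega)$ is bounded by a uniform multiple of $\varepsilon$. So for small $\varepsilon_0$ the form $\omega+\Delta$ is nondegenerate, and the Liouville field of $\lambda_V$ is
\[
(\omega+\Delta)^{-1}\omega V=(1+\omega^{-1}\Delta)^{-1}V.
\]
The Neumann series gives the bound on $E_V$. This field is $C^0$-close to $Z$, so it points outward along $\partial W$.
\end{proof}

\subsection{Adding a gradient}

\begin{Prop}\label{prop:one-two}
Let $(\lambda,\phi)\colon P\to\Lp_1(W)$ be a family with a lift to $\Lp_3(W)$ over $Q$. For all small $\eta>0$, the forms
\[
\lambda_t=\lambda+t\,\iota_{\nabla\phi}\omega,\qquad 0\leq t\leq\eta,
\]
define a homotopy $(\lambda_t,\phi)$ in $\Lp_1(W)$ ending in a family $P\to\Lp_2(W)$. Over $Q$, the homotopy lifts to $\Lp_3(W)$ starting from the given lift.
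\end{Prop}

\begin{proof}
Apply Lemma~\ref{lem:correction} to $V=Z+t\nabla\phi$. The Liouville field of $\lambda_t$ is $Z_t=(1+E_t)(Z+t\nabla\phi)$, where $|E_t|\leq C_1t\leq1$ for a uniform $C_1$. Hence
\begin{align*}
d\phi(Z_t)&\geq c|Z|^2+t|\nabla\phi|^2-C_1t\,|\nabla\phi|\,\bigl(|Z|+t|\nabla\phi|\bigr)\\
&\geq \frac c2|Z|^2+t\Bigl(1-C_1t-\frac{C_1^2t}{2c}\Bigr)|\nabla\phi|^2.
\end{align*}
Choose $\eta\leq1/c$ so small that the last factor in parentheses is at least $1/2$ for $t\leq\eta$. Since $|Z_t|^2\leq8(|Z|^2+t^2|\nabla\phi|^2)$, we obtain both
\[
d\phi(Z_t)\geq\frac c{16}|Z_t|^2\qquad\text{and}\qquad d\phi(Z_t)\geq\frac t2|\nabla\phi|^2.
\]
The first inequality is (L1), uniformly in $t$. The average of the two gives (L2) at $t=\eta$.

Over $Q$ we have $Z=A\nabla\phi$, so $Z_t=(1+E_t)(A+t)\nabla\phi$. By compactness of $Q$, the coefficient $(1+E_t)(A+t)$ is positive for small $t$.
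\end{proof}

\subsection{Straightening near the zeros}

Under (L2), the field $Z$ need not be a smooth multiple of $\nabla\phi$. The next lemma shows that it is one to first order at each zero, with uniform bounds.

\begin{Lem}\label{lem:linear}
Let $0<\delta\leq1$, and let $L,S$ be endomorphisms of a Euclidean space such that $\ip{Lv}{Sv}\geq\delta(|Lv|^2+|Sv|^2)$ for all $v$. Then $L=AS$ for some $A$ with $|A|\leq3/\delta$ and $\ip{Aw}{w}\geq\delta|w|^2$ for all $w$.
\end{Lem}

\begin{proof}
The hypothesis gives $|Lv|\leq|Sv|/\delta$. So $A_0(Sv)=Lv$ defines a linear map on the image of $S$, with $|A_0|\leq1/\delta$ and $\ip{A_0u}{u}\geq\delta|u|^2$. Let $\Pi$ be the orthogonal projection onto that image, let $\Pi'=1-\Pi$, and set
\[
A=A_0\Pi-(\Pi'A_0\Pi)^{\mathsf T}+\delta\Pi'.
\]
Then $AS=L$ and $|A|\leq3/\delta$. For $u=\Pi w$ and $u'=\Pi'w$ the mixed terms cancel, leaving $\ip{Aw}{w}=\ip{A_0u}{u}+\delta|u'|^2$.
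\end{proof}

\begin{Prop}\label{prop:two-three}
Let $(\lambda,\phi)\colon P\to\Lp_2(W)$ be a family with a lift to $\Lp_3(W)$ over $Q$. There is a homotopy $(\lambda_s,\phi)$, $0\leq s\leq1$, in $\Lp_2(W)$ such that $\lambda_0=\lambda$ and $(\lambda_1,\phi)$ lifts to $\Lp_3(W)$ over all of $P$. It is affine in $s$ and can be made arbitrarily $C^1$-small. Over $Q$, it lifts to $\Lp_3(W)$ starting from the given lift.
\end{Prop}

\begin{proof}
Let $\delta\leq1$ be a common constant in (L2). Then $|Z|\leq|\nabla\phi|/\delta$ and $|\nabla\phi|\leq|Z|/\delta$, so $Z$ and $\nabla\phi$ have the same compact zero set $K\subset P\times W$. Fix a smooth $\beta\colon\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Let $\varepsilon>0$, to be chosen below.

We first approximate $Z$ to first order along $K$. At a point of $K$, expanding (L2) to second order shows that $L=DZ$ and $S=D\nabla\phi$ satisfy the hypothesis of Lemma~\ref{lem:linear}. Extend the resulting endomorphism to a smooth field $B$. On a neighborhood of the point in $P\times W$,
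\begin{equation}\label{eq:B}
\ip{Bv}{v}\geq\frac\delta2|v|^2,\qquad |B|\leq\frac4\delta,
\end{equation}
and $|DZ-B\,D\nabla\phi|<\varepsilon$. These conditions are convex in $B$, and the identity satisfies \eqref{eq:B}. Using the identity off $K$, a partition of unity yields a family $B$ satisfying \eqref{eq:B} everywhere and the last inequality on $K$.

Put $R=Z-B\nabla\phi$. On $K$ we have $R=0$ and $DR=DZ-B\,D\nabla\phi$. Choose a cutoff $\chi_0$ equal to $1$ near $K$ and supported in the open set $\{|DR|<\varepsilon\}$. For $r>0$, let
\[
\chi=\chi_0\cdot\beta(|R|^2/r^2).
\]
Then $\chi=1$ near $K$, and
\[
|\chi R|\leq r,\qquad |D(\chi R)|\leq(1+2\|\beta'\|_{C^0})\,\varepsilon+r\,|D\chi_0|.
\]
Taking $r$ small gives $\|\chi R\|_{C^1}\leq C_2\varepsilon$, where $C_2$ depends only on $\beta$.

Now consider the straight-line homotopy
\[
V_s=Z-s\chi R=(1-s\chi)Z+s\chi B\nabla\phi,\qquad \lambda_s=\iota_{V_s}\omega.
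\]
By (L2) and \eqref{eq:B}, we have $d\phi(V_s)\geq\frac\delta2|\nabla\phi|^2$ and $|V_s|\leq\frac4\delta|\nabla\phi|$. By Lemma~\ref{lem:correction}, for small $\varepsilon$ the form $\lambda_s$ is Liouville, with field $Z_s=(1+E_s)V_s$ and $|E_s|\leq CC_2\varepsilon$. Choose $\varepsilon$ so that also $CC_2\varepsilon\leq\delta^2/16$. Then
\[
d\phi(Z_s)\geq\frac\delta4|\nabla\phi|^2,\qquad |Z_s|\leq\frac8\delta|\nabla\phi|,
\]
so (L2) holds uniformly in $s$.

Where $\chi=1$, we have $Z_1=(1+E_1)B\nabla\phi$, and $(1+E_1)B$ is positive. Off $K$ we have $Z_1=A^\circ\nabla\phi$ for the positive field
\[
A^\circ w=\frac{\ip{Z_1}{w}}{\ip{Z_1}{\nabla\phi}}\,Z_1+w-\frac{\ip{w}{\nabla\phi}}{|\nabla\phi|^2}\,\nabla\phi.
\]
As in \cite[Lem.~2(c)]{Cie}, a convex combination of these two fields, formed with a cutoff, lifts $(\lambda_1,\phi)$ to $\Lp_3(W)$.

Finally, suppose $Z=A\nabla\phi$ over $Q$. Then
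\[
Z_s=(1+E_s)\bigl((1-s\chi)A+s\chi B\bigr)\nabla\phi.
\]
The convex combination of $A$ and $B$ is bounded and positive, with constants independent of $\varepsilon$. So the whole coefficient is positive if $\varepsilon$ is small enough.
\end{proof}

\subsection{Weak homotopy type and Morse perturbations}

\begin{proof}[Proof of Theorem~\ref{th:whe}]
Let $i\in\{1,2\}$, and take a map $D^k\to\Lp_i(W)$ with a lift to $\Lp_3(W)$ over $\partial D^k$. Apply Proposition~\ref{prop:one-two} if $i=1$, and then Proposition~\ref{prop:two-three}. This deforms the map, together with its boundary lift, to a map that lifts over all of $D^k$.

Over $\partial D^k$ we now have two lifts. For fixed $(\lambda,\phi)$ the fields $A$ in (L3) form a convex set, so a straight line joins them. Hence $\Lp_3(W)\to\Lp_i(W)$ is a weak homotopy equivalence for $i=1,2$. Therefore so is $\Lp_2(W)\to\Lp_1(W)$.
\end{proof}

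\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply the two propositions with $P$ a point, omitting the first if (L2) already holds. After a $C^1$-small deformation of $\lambda$, we then have $Z=A\nabla\phi$ with $A$ positive.

The remaining step is due to Cieliebak \cite[Lem.~6]{Cie}. Choose a Morse function $\phi'$ that is $C^\infty$-close to $\phi$ and equal to it near $\partial W$. Set $\phi_t=(1-t)\phi+t\phi'$ and $V_t=A\nabla\phi_t$. By Lemma~\ref{lem:correction}, $\iota_{V_t}\omega$ is a Liouville form with field $(1+E_{V_t})A\nabla\phi_t$. The coefficient is positive if $\phi'$ is close enough to $\phi$. So this path satisfies (L3) and ends at a Weinstein structure. Concatenate the paths after making each stationary near its ends.
\end{proof}

\section{Degenerate zeros without an inequality}\label{sec:degenerate}

This section proves Theorem~\ref{th:chain}. Section~\ref{subsec:sublevel} confines the recurrence of nearby fields to a neighborhood of the zeros. Sections~\ref{subsec:normal} and \ref{subsec:replace} simplify the dynamics inside that neighborhood.

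\subsection{Sublevel set lemma}\label{subsec:sublevel}

\begin{Lem}\label{lem:sublevel}
Let $K$ be the zero set of $Z$. Suppose that $\phi$ is admissible, $d\phi(Z)>0$ off $K$, and $\phi(K)$ is nowhere dense. Let $O\subset\operatorname{int}W$ be an open neighborhood of $K$. Then $\CR(Z')\subset O$ for every $C^1$ field $Z'$ that is sufficiently $C^0$-close to $Z$ and equals $Z$ near $\partial W$.
\end{Lem}

\begin{proof}
Choose an open set $O'\supset K$ with closure in $O$, and $\mu>0$ such that $d\phi(Z)\geq2\mu$ off $O'$. Let $b=\|Z\|_{C^0}+1$ and $T=\operatorname{dist}(O',W\setminus O)/b$. Choose numbers $c_0<\dots<c_J$ outside $\phi(K)$, with $c_0<\min\phi$, $c_J=\max\phi$, and $c_{j+1}-c_j<\mu T$.

If $Z'$ is close enough to $Z$, then $|Z'|\leq b$, $d\phi(Z')\geq\mu$ off $O'$, and $d\phi(Z')>0$ on each level $\{\phi=c_j\}$. Each sublevel set $\{\phi\leq c_j\}$ is then a trapping region for $-Z'$. So every chain component of $Z'$ lies in a single slab $\{c_j<\phi<c_{j+1}\}$.

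Suppose such a component contained a point outside $O$. The orbit of that point would avoid $O'$ for time $T$, and $\phi$ would increase along it by at least $\mu T$. The orbit would thus leave the slab, which is impossible.
\end{proof}

\subsection{Isotropic normal form}\label{subsec:normal}

\begin{Lem}\label{lem:normal}
Let $x_0$ be a zero of a Liouville field $Z$. There are $C^5$ coordinates $(q,p,z)\in\R^k\times\R^k\times\R^{2n-2k}$ centered at $x_0$, defined on a box $\mathcal B=\{|q|<a,\ \rho<a^2\}$ with $\rho=|p|^2+|z|^2$, and there are matrices $\Lambda,M$ and constants $c\in(0,\frac12]$, $\eta=c/10$, such that
\begin{enumerate}
\item $\omega=\sum_j dp_j\wedge dq_j+\omega_2$, where $\omega_2$ is a constant form in $z$;
\item $Z$ is tangent to $N=\{\rho=0\}$;
\item $|DZ-\Lambda\oplus(1-\Lambda^{\mathsf T})\oplus M|\leq\eta$ on $\mathcal B$;
\item $\ip{\Lambda v}{v}\leq\eta|v|^2$ and $\ip{Mv}{v}\geq c|v|^2$ for all $v$.
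\end{enumerate}
\end{Lem}

\begin{proof}
Work in a Darboux chart and let $L=DZ(x_0)$. The Liouville equation gives
\[
\omega(Lu,v)+\omega(u,Lv)=\omega(u,v).
\]
So the generalized eigenspaces for $\mu$ and $\nu$ are $\omega$-orthogonal unless $\mu+\nu=1$. Let $E_-$, $E_+$, $E_0$ be the real invariant subspaces corresponding to $\operatorname{Re}\mu\leq0$, $\operatorname{Re}\mu\geq1$, and $0<\operatorname{Re}\mu<1$. Then $E_\pm$ are isotropic and dual to each other, and $E_0$ is the symplectic complement of their sum.

Choose an inner product on $E_0$ and $c\in(0,\frac12]$ such that $M=L|_{E_0}$ satisfies (4). Then choose an inner product on $E_-$ such that $\Lambda=L|_{E_-}$ satisfies (4). Take orthonormal coordinates $z$ and $q$, and coordinates $p$ on $E_+$ dual to $q$. Now (1) holds and $L=\Lambda\oplus(1-\Lambda^{\mathsf T})\oplus M$.

The linear field $L$ is itself Liouville, so $Z=L+X_h$ near $0$, with $h$ vanishing to third order. Cutting off $h$ at a small scale gives a Liouville field $\tilde Z$ on $\R^{2n}$ that equals $Z$ near $0$ and equals $L$ outside a compact set. We can make $D\tilde Z-L$ uniformly as small as we like.

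When this difference is small enough, the global center-stable manifold theorem \cite[Thm~5.1]{HPS} gives a $\tilde Z$-invariant $C^6$ graph
\[
\tilde N=\{p=\pi(q),\ z=\zeta(q)\}
\]
over $E_-$, of slope at most $1$ and tangent to $E_-$ at $0$. In the coordinate $q$, we may assume that the derivative of $\tilde Z|_{\tilde N}$ is within $\eta$ of $\Lambda$. Tangent vectors to $\tilde N$ then grow under the forward flow at most like $e^{2\eta t}$. But the flow multiplies $\omega$ by $e^t$, and $4\eta<1$. Hence $\tilde N$ is isotropic, that is,
\[
\sum_j d\pi_j\wedge dq_j+\zeta^*\omega_2=0.
\]

Define new coordinates $(q,p',z')$ by
\[
z'=z-\zeta(q),\qquad p'_j=p_j-\pi_j(q)+\omega_2\bigl(z',\partial_j\zeta(q)\bigr).
\]
Substituting $z=z'+\zeta(q)$ into $\omega$ and using the preceding identity shows that (1) holds in the new coordinates. The change of coordinates is $C^5$, has derivative the identity at $0$, and takes $\tilde N$ to $\{p'=0,\ z'=0\}$. This gives (2), and (3) holds on a small enough box.
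\end{proof}

\subsection{Replacement lemma}\label{subsec:replace}

\begin{Lem}\label{lem:replace}
Let $\mathcal B$ be as in Lemma~\ref{lem:normal}. Let $O$ be open with compact closure in $\mathcal B$, and suppose $Z\neq0$ on $\partial O$. Let $\phi$ be smooth, with $d\phi(Z)>0$ wherever $Z\neq0$. Then there is a $C^2$ function $H$ with compact support in $O$ and with $\|dH\|_{C^0}$ arbitrarily small, such that $Z'=Z+X_H$ has the following properties.
\begin{enumerate}
\item[(a)] It has finitely many zeros in $O$, all hyperbolic.
\item[(b)] Every compact internally chain transitive set in $O$ is one of these zeros.
\end{enumerate}
\end{Lem}

\begin{proof}
We first choose the new dynamics on $N$, which we identify with the $q$-ball. Let $Y=Z|_N$. Fix a small $r_1>0$ with $|Y|>r_1$ on $N\cap\partial O$. For $0<r_0\ll r_1$ there is a smooth nondecreasing function $m_0$, equal to $0$ on $[0,r_0]$ and to $1$ on $[r_1,\infty)$, such that
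\[
r\,m_0'(r)\,\|DY\|_{C^0}\leq\eta\qquad\text{for all }r.
\]
Set $m=m_0(|Y|)$ on $N\cap O$ and $m=1$ on the rest of $N$. Then $1-m$ has compact support in $N\cap O$, and $|Y|\,|dm|\leq\eta$.

The critical points of $\phi|_N$ in $O$ are zeros of $Y$. So we can change $\phi|_N$ on a compact subset of $O\cap\{|Y|<r_0\}$ to obtain a function $f$ with only finitely many critical points in $O$, all nondegenerate. For $\tau>0$, put
\[
V=(1-m)(\tau\nabla f-Y),\qquad\text{so that}\qquad Y+V=mY+\tau(1-m)\nabla f.
\]
Where $m>0$, we have $f=\phi$ locally and $df(Y)>0$. Therefore
\begin{equation}\label{eq:f}
df(Y+V)>0\quad\text{on }N\cap O,\text{ except at the critical points of }f.
\end{equation}
These critical points are the zeros of $Y+V$, and $Y+V=\tau\nabla f$ near them. For small $\tau$, Lemma~\ref{lem:normal}(3) and the bound on $|Y|\,|dm|$ give
\begin{equation}\label{eq:DV}
|DV+(1-m)\Lambda|\leq3\eta.
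\end{equation}

Next we realize $V$ by a Hamiltonian. With $\beta$ as in the proof of Proposition~\ref{prop:two-three} and $s>0$ small, set
\[
h=-\ip{p}{V(q)},\qquad H=\beta(\rho/s^2)\,h.
\]
Then $H$ is $C^2$ and has compact support in $O$. The field $X_h$ has components $(V,-DV^{\mathsf T}p,0)$, so $Z'$ is tangent to $N$ and equals $Y+V$ there. Moreover,
\[
\|dH\|_{C^0}\leq C\bigl(\|V\|_{C^0}+s\|DV\|_{C^0}\bigr),
\]
where $C$ depends only on $\beta$ and the chart. This is as small as we like if $r_1$, then $\tau$, and then $s$ are chosen small.

We claim that $N$ is still repelling. By Lemma~\ref{lem:normal}(2) and (3),
\[
d\rho(Z)\geq2\bigl(|p|^2-\ip{\Lambda p}{p}+\ip{Mz}{z}-\eta\rho\bigr).
\]
The derivative of the cutoff contributes to $X_H$ only a multiple of $X_\rho$, and $d\rho(X_\rho)=0$. Abbreviating $\beta(\rho/s^2)$ to $\beta$, we therefore get from \eqref{eq:DV}
\[
d\rho(X_H)=-2\beta\ip{DV\,p}{p}\geq2\beta(1-m)\ip{\Lambda p}{p}-6\eta\rho.
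\]
Add these inequalities. Since $0\leq1-\beta(1-m)\leq1$, Lemma~\ref{lem:normal}(4) yields
\begin{equation}\label{eq:rho}
d\rho(Z')\geq2(1-\eta)|p|^2+2c|z|^2-8\eta\rho\geq c\rho\qquad\text{on }\mathcal B.
\end{equation}

On a compact invariant subset of $O$, we have $d\rho(Z')=0$ wherever $\rho$ is maximal. By \eqref{eq:rho}, the subset lies in $N$. In particular, the zeros of $Z'$ in $O$ are the critical points of $f$. At such a zero, $DZ'$ restricts on $TN$ to $\tau$ times the Hessian of $f$. By \eqref{eq:rho}, its remaining eigenvalues have positive real part. This proves (a). Statement (b) follows from \eqref{eq:f}, (C2), and the connectedness of internally chain transitive sets.
\end{proof}

\subsection{Construction of the Weinstein structure}

\begin{proof}[Proof of Theorem~\ref{th:chain}]
The set $K=\CR(Z)$ is invariant and totally disconnected, so it is the zero set of $Z$. Take $\phi$ as in (C1). Since $K$ is compact and totally disconnected, it is covered by finitely many open sets $O_i$ with disjoint closures, each closure lying in $U$ and in a box from Lemma~\ref{lem:normal}. Then $Z\neq0$ on each $\partial O_i$.

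Apply Lemma~\ref{lem:replace} in each $O_i$, let $H'$ be the sum of the resulting functions, and put $Z'=Z+X_{H'}$. By Lemma~\ref{lem:sublevel}, we may assume that $\CR(Z')\subset\bigcup_iO_i$. Each chain component is connected, so it lies in one $O_i$ and is a hyperbolic zero. Thus $\CR(Z')$ consists of finitely many hyperbolic zeros $x_1,\dots,x_l$. Let $\sigma$ be the distance to this set.

Apply (C1) to $Z'$ to get a function $\psi_0$. By hyperbolicity, in a smooth chart at $x_j$ there is a quadratic form $Q_j$ with $dQ_j(Z')\geq\sigma^2$ near $x_j$. Take cutoffs $\kappa_j$ supported in these neighborhoods and equal to $1$ near $x_j$. For small $\varepsilon>0$, the function $\psi=\psi_0+\varepsilon\sum_j\kappa_jQ_j$ is admissible and satisfies
\[
d\psi(Z')\geq c'\sigma^2
\]
for some $c'>0$. The left side has a minimum at $x_j$ and $DZ'(x_j)$ is invertible, so $d\psi(x_j)=0$. Hence $|d\psi|\leq C\sigma$ for some $C$.

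It remains to smooth $H'$. Approximate it in $C^2$ by a smooth $H$ with compact support in $U$ and with $dH=dH'$ at each $x_j$. Then $Z''=Z+X_H$ satisfies $|Z''-Z'|\leq\varepsilon'\sigma$, with $\varepsilon'$ as small as we like. Consequently
\[
d\psi(Z'')\geq\frac{c'}2\sigma^2,\qquad |Z''|+|d\psi|\leq C'\sigma.
\]
These inequalities imply (L2). They also bound $|d\psi|$ below by a positive multiple of $\sigma$, so $\psi$ is Morse.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Weinstein homotopies}

Whether Liouville homotopic Weinstein structures must be Weinstein homotopic is recorded as open in \cite{AEN}. The following shows that it is enough to find Lyapunov functions along the homotopy, with no control on their singularities.

\begin{Co}
Two Weinstein structures joined by a path in $\Lp_1(W)$ are Weinstein homotopic.
\end{Co}

\begin{proof}
Both structures lift to $\Lp_3(W)$ \cite[Lem.~2(b)]{Cie}. By Theorem~\ref{th:whe}, the lifts are joined by a path $(\lambda_t,\phi_t,A_t)$. Write $\lambda_t=B_t\nabla\phi_t$, where $B_t=\omega_tA_t\colon TW\to T^*W$.

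Consider the pairs $(B,\phi)$ for which $\phi$ is admissible, $\lambda=B\nabla\phi$ is a Liouville form, and $(d\lambda)^{-1}B$ is positive. They form an open set among all pairs with $\phi$ constant on $\partial W$. So we may replace $(B_t,\phi_t)$, keeping its endpoints, by a nearby smooth path in which $\phi_t$ is generic. A generic path of functions has only nondegenerate and birth-death critical points.
\end{proof}

\subsection{Domains whose core is a point}

The core is a point exactly when $-Z$ has a globally asymptotically stable equilibrium, which is the situation studied in \cite{Kva}.

\begin{Co}
If the core of $Z$ is a point, then $\lambda$ is Liouville homotopic to a Weinstein structure with all indices less than $n$. If $n\geq3$, then up to diffeomorphism and Liouville homotopy, $(W,\lambda)$ is the standard ball.
\end{Co}

\begin{proof}
The function $\phi$ from (C1) has a unique minimum at the zero $x_0$ and no other critical points. In the proof of Lemma~\ref{lem:replace}, let $k=\dim N\leq n$. If $k\geq1$, a small sublevel set of $\phi|_N$ is a compact connected manifold with nonempty boundary, contained in $\{|Y|<r_0\}$. We can therefore choose $f$ to have no local maxima \cite[Thm~8.1]{Mil}. Every zero of the final field then has a stable manifold of dimension at most $k-1$. If $k=0$, the only zero is a source. In both cases all indices are less than $n$.

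The backward flow shows that $W$ is contractible. For $n\geq3$, the index bound makes $\partial W$ simply connected, so $W$ is a disc by the $h$-cobordism theorem \cite[\S9]{Mil}. In dimension $2n>4$, two Weinstein structures with all indices less than $n$ are Weinstein homotopic if their symplectic forms are homotopic through nondegenerate $2$-forms \cite[Ch.~14]{CE}. On a disc, this holds whenever the two forms induce the same orientation.
\end{proof}

\subsection{Necessity of the limitations}\label{subsec:examples}

Let $f\colon\R^n\to[0,\infty)$ be smooth and proper, with minimum $0$ and with all critical values less than $1$. For small $\varepsilon>0$, the function
\[
\phi(x+iy)=|y|^2+\varepsilon f(x)
\]
is strictly plurisubharmonic on $W=\{\phi\leq\varepsilon\}\subset\mathbb C^n$. The Liouville field of $\lambda=-d\phi\circ i$ is the gradient of $\phi$ for a K\"ahler metric, so $(\lambda,\phi)$ satisfies (L3).

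\begin{Ex}
The core need not be Whitney stratified. Let $n=2$, and let $\Sigma\subset\R^2$ be the closed topologist's sine curve. The Green's function of its complement with pole at infinity has no critical points, and it extends continuously by $0$ over $\Sigma$. Composing it with a sufficiently flat increasing homeomorphism \cite[Lem.~6.3]{FP} gives a smooth $f$ whose critical set is $\Sigma=f^{-1}(0)$. All critical points of $\phi$ are then global minima, so the core is $\Sigma$. This set is not locally connected.
\end{Ex}

\begin{Ex}
There need not be a continuous path $\phi_t$ of admissible functions with $\phi_0=\phi$ and $\phi_t$ Morse for all $t>0$. Let $n=1$, and choose $f$ with infinitely many nondegenerate critical points. Along such a path, the number of critical points would be constant for $t>0$. But nondegenerate critical points persist under perturbation, so this number would tend to infinity as $t\to0$.
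\end{Ex}

\end{document}
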